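# A Lamperti theorem for self-similar growth-fragmentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-similar growth-fragmentations, and more generally self-similar Markov trees, are constructed by time-changing branching Lévy processes. We prove a converse. Consider a locally finite particle system which has the branching property, is self-similar with non-zero index and is continuous in probability at time zero. Suppose that sizes can both increase and decrease. With no assumption on moments or sample paths, we show that a Malthusian hypothesis holds and that the generator has a Lévy–Khintchine form. Moreover, the particles whose ancestors stayed away from sizes 0 and ∞ form the Lamperti transform of a branching Lévy process. We then give a necessary and sufficient condition for the generator to determine the whole system. When it fails, we construct self-similar branching processes in which dust regenerates particles.

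*Keywords:* Growth-fragmentation; self-similarity; Lamperti transformation; branching Lévy process; recurrent extension.

*2020 Mathematics Subject Classification:* Primary 60J80; Secondary 60G18, 60G51.

## 1. Introduction

Growth-fragmentation models describe particles which change size and divide independently of one another. Such a model is self-similar with index $\alpha$ when a particle of size $s$ behaves like a particle of size 1, magnified by $s$ and run $s^\alpha$ times as fast. Bertoin and Watson [9] studied the equation for the mean concentration and found two phenomena which are absent for $\alpha=0$. When a Malthusian hypothesis fails, the particle system may explode. When it holds, the equation may create mass from size $0$ or $\infty$.

The particle systems were constructed by Bertoin [3, 4], and their explosion was analysed by Bertoin and Stephenson [8]. They arise in random planar maps [5], and they have been generalised to self-similar Markov trees by Bertoin, Curien and Riera [6]; see Curien, Hu and Qian [11] for the boundary case. All these processes are *constructed*, by applying Lamperti's time change to the lines of descent of a branching Lévy process.

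It is natural to ask whether branching and self-similarity force this construction. Converse theorems are known in three situations: for a single particle (Lamperti [17]), for pure fragmentations (Bertoin [2], Berestycki [1]), and for $\alpha=0$ under an exponential moment assumption (Bertoin and Mallein [7]). The authors of [6] state their belief that their construction is essentially the most general one. To our knowledge, no converse is known when growth, branching and a non-zero index are all present. The purpose of this article is to prove one, and to decide what the two phenomena of [9] become in this generality.

We record a particle of size $e^x$ by its position $x\in\mathbb R$. Let $\mathcal N$ be the space of locally finite point measures $\mathbf z=\sum_i\delta_{z_i}$ on $\mathbb R$, with the vague topology. We write $x+\mathbf z$ for the translate of $\mathbf z$, and
$$e_q(x)=e^{qx},\qquad \langle\mathbf z,f\rangle=\sum_if(z_i),\qquad g[\mathbf z]=1-\prod_i(1-g(z_i))\quad(0\le g\le1).$$

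A *self-similar branching process* (ssBp) with index $\alpha\ne0$ is given by probability kernels $P_t(x,\cdot)$, $t\ge0$, from $\mathbb R$ to $\mathcal N$. Writing $Z_t$ for a variable with law $P_t(x,\cdot)$ under $\mathbb P_x$, we require:

- **(B)** If each atom $z$ of $Z_s$ is replaced by an independent sample of $P_t(z,\cdot)$, the result has the law of $Z_{s+t}$.
- **(S)** $P_t(x,\cdot)$ is the law of $x+Z_{te^{\alpha x}}$ under $\mathbb P_0$.
- **(C)** Under $\mathbb P_0$, we have $Z_0=\delta_0$, and $Z_t\to\delta_0$ in probability as $t\to0$.

The process is *two-sided* if, under $\mathbb P_0$, each of $(0,\infty)$ and $(-\infty,0)$ is charged with positive probability by some $Z_t$. It is *Malthusian*, with exponent $p\in\mathbb R$, if

- **(M)** $\mathbb E_0\langle Z_t,e_p\rangle\le1$ for all $t\ge0$.

We next describe the parameters. Let $O=\{\mathbf z:\mathbf z((-1,1))=1\}$. For $\mathbf z\in O$, let $z_*$ be the atom in $(-1,1)$ and put $\mathbf z'=\mathbf z-\delta_{z_*}$. For $\mathbf z\notin O$, put $z_*=0$ and $\mathbf z'=\mathbf z$. Set
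$$d_p(\mathbf z)=z_*^2+\mathbf 1_{\{\mathbf z\notin O\}}+\langle\mathbf z',e_p\rangle .$$
Let $a\ge0$, $b\in\mathbb R$, and let $\Lambda$ be a measure on $\mathcal N\setminus\{\delta_0\}$. The triplet $(a,b,\Lambda)$ is *admissible*, with exponent $p$, if $\int d_p\,d\Lambda<\infty$ and $\kappa(p)\le0$, where
$$\kappa(q)=aq^2+bq+\int\big(\langle\mathbf z,e_q\rangle-1-qz_*\big)\Lambda(d\mathbf z)\in(-\infty,\infty],\qquad q\in\mathbb R.$$
For $g\in C_c^2(\mathbb R)$ with $0\le g\le1$, we then define
$$\mathcal Gg(x)=e^{\alpha x}\Big(ag''(x)+bg'(x)+\int\big(g[x+\mathbf z]-g(x)-z_*g'(x)\big)\Lambda(d\mathbf z)\Big).\tag{1.1}$$
A stronger Malthusian hypothesis will also appear:

- **(M$_*$)** There are $p$ with $\alpha p<0$ and $\rho>1$ such that $\kappa(p)<0$ and $\int\langle\mathbf z',e_p\rangle^\rho\,\Lambda(d\mathbf z)<\infty$.

Our results are as follows.

- Every two-sided ssBp is Malthusian (Theorem 3.1).
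- Every Malthusian ssBp has generator (1.1) for a unique admissible triplet, and every admissible triplet occurs. The particles whose ancestral lines are bounded form the Lamperti transform of the branching Lévy process with this triplet (Theorem 4.8).
- The Lamperti transform is the only Malthusian ssBp with its generator if and only if (M$_*$) fails (Theorem 5.1).

The last result answers the branching version of Lamperti's question on recurrent extensions. For a single particle, that question was treated by Vuolle-Apiala [21], Rivero [19] and Fitzsimmons [13].

Section 2 contains preliminaries. Sections 3, 4 and 5 prove the three results in turn, and Section 6 returns to the binary model of [9].

## 2. Explorations and the Lamperti transformation

The reflection $x\mapsto-x$ changes the signs of $\alpha$ and $p$ and preserves all our statements. In the proofs we therefore assume that
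$$\alpha=-\beta<0 .$$

Put $V_tg(x)=\mathbb E_x\,g[Z_t]$ and $M_tf(x)=\mathbb E_x\langle Z_t,f\rangle$. Both are semigroups by (B), and
$$|V_tg-V_t\tilde g|\le M_t|g-\tilde g|.\tag{2.1}$$
The values $V_tg(x)$, for $g\in C_c^2$ with $0\le g\le1$, determine $P_t(x,\cdot)$. Property (B) also defines the joint law of the populations, and of their genealogy, at any finite set of times.

For random point measures, $Z\preceq\tilde Z$ means that there is a coupling with $Z\le\tilde Z$ as measures. This relation is transitive and is preserved by weak limits [16].

An *exploration* starts from one particle $(0,x)$, whose first coordinate is a time, and has a fixed finite number of rounds. In each round, every current particle $(s,y)$ is left alone, or discarded, or replaced by the particles $(s+r,z_i)$, where $\mathbf z$ is a fresh sample of $P_r(y,\cdot)$. The decisions and the durations $r$ may depend on earlier rounds and on extra randomness.

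An *$h$-step* is a replacement with $r=he^{\beta y}$. By (S), its displacements $z_i-y$ have law $P_h(0,\cdot)$. The *completion at time $t$* of an exploration is the sum of independent samples of $P_{t-s}(y,\cdot)$, over the final particles $(s,y)$ with $s\le t$.

**Lemma 2.1.** *The completion at time $t$ is $\preceq Z_t$ under $\mathbb P_x$. The two laws are equal if no particle is discarded and no time exceeds $t$.*

*Proof.* Condition on all rounds but the last, and on the decisions for the last. By (B), replacing $(s,y)$ and then completing gives a sample of $P_{t-s}(y,\cdot)$ if $s+r\le t$. It gives nothing otherwise. The result follows by induction on the number of rounds. ∎

We now recall the construction of [3, 7]. Fix an admissible triplet with exponent $p$. For $R>1$, let
$$O_R=\{\mathbf z:\mathbf z([-R,R])=\mathbf z((-1/R,1/R))=1\}.$$
These open sets form a base of neighbourhoods of $\delta_0$. Since $d_p$ is bounded away from zero off $O_R$, the mass $\lambda_R=\Lambda(O_R^c)$ is finite. Put $b_R=b-\int_{O_R^c}z_*\,d\Lambda$, and let $\eta=\eta^R$ be the Lévy process with generator
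$$\mathcal A_Rf(x)=af''(x)+b_Rf'(x)+\int_{O_R}\big(f(x+z_*)-f(x)-z_*f'(x)\big)\Lambda(d\mathbf z).$$
If $g$ is supported in $[-R,R]$, then
$$\mathcal Gg(0)=\mathcal A_Rg(0)+\int_{O_R^c}\big(g[\mathbf z]-g(0)\big)\Lambda(d\mathbf z).\tag{2.2}$$

In the system $Y^{[R]}$, particles move as $\eta$. A particle at $y$ is replaced by $y+\mathbf z|_{[-R,R]}$ at rate $\mathbf 1_{O_R^c}\Lambda(d\mathbf z)$. These systems can be coupled so as to increase with $R$, and their limit $Y$ is the *branching Lévy process* with triplet $(a,b,\Lambda)$. Each $Y^{[R]}$ is itself a branching Lévy process, whose triplet is admissible with exponent $p$. One has $\mathbb E_0\langle Y_r,e_q\rangle=e^{r\kappa(q)}$ whenever $\kappa(q)<\infty$.

Give each line of descent $y(\cdot)$ the clock $r\mapsto\int_0^re^{\beta y(s)}ds$. Let $Z^\circ_t$ be the family of positions occupied when these clocks read $t$. We call $Z^\circ$ the *Lamperti transform* of $Y$, and mark its semigroups with $\circ$. It is the increasing limit of the Lamperti transforms $Z^{[R]}$ of the $Y^{[R]}$.

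The process $Z^{[R]}$ is an ordinary branching Markov process, with the following first-branching description. Take independently $\eta$ started from $x$, an exponential time $\sigma$ of rate $\lambda_R$, and $\mathbf z$ with law $\Lambda(\cdot\mid O_R^c)$. Put $\tau(r)=\int_0^re^{\beta\eta_s}ds$. For a family of kernels $P$, let $(\mathcal TP)_t(x,\cdot)$ be the law of

- the single particle $\eta_{\tau^{-1}(t)}$, if $t<\tau(\sigma)$;
- the sum of independent samples of $P_{t-\tau(\sigma)}(\eta_\sigma+z_i,\cdot)$ over the atoms $|z_i|\le R$, if $\tau(\sigma)\le t$. The sum is empty if $\sigma=\infty$.

The map $\mathcal T$ is monotone for $\preceq$. Its iterates, started from the empty population, increase to the kernels of $Z^{[R]}$.

Properties (B) and (S) hold for $Z^{[R]}$ and pass to $Z^\circ$ by monotone convergence. The same is true of the standard many-to-one formula (see [5, 6, 7]), which reads
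$$M^\circ_t(e_pf)(x)=e^{px}\,\mathrm E_x[f(X_t);\,t<\zeta].\tag{2.3}$$
Here $\xi$ is the Lévy process with exponent $\kappa(p+\cdot)$, killed at rate $-\kappa(p)$. The process $X$ is $\xi$ time-changed by the inverse of $\int_0^\cdot e^{\beta\xi_s}ds$, and $\zeta$ is the lifetime of $X$. If $\xi$ is killed or drifts to $-\infty$, then $\zeta<\infty$ a.s.; otherwise $\zeta=\infty$ a.s. [10, 17].

## 3. Explosion and the Malthusian hypothesis

The explosion arguments of [9, Section 5] and [8] send a particle to small sizes, where time runs quickly, and bring many of its descendants back. We follow the same idea. Since no cumulant function or spine is available yet, we use a minimax argument in their place.

**Theorem 3.1.** *Every two-sided ssBp is Malthusian.*

*Proof.* Suppose that (M) fails for every $p$. We shall contradict local finiteness.

*Step 1: supercritical moves in both directions.* For $h>0$ and $k\in\mathbb N$, keep only the $k$ atoms of $Z_h|_{[-k,k]}$ nearest to the origin, or all of them if there are fewer. Let $m_{h,k}$ be the resulting intensity under $\mathbb P_0$. When $m_{h,k}\ne0$, the function $\psi_{h,k}(q)=\log\langle m_{h,k},e_q\rangle$ is finite and convex.

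By monotone convergence, for every $q$ some $\psi_{h,k}(q)$ is positive. Since the process is two-sided, one of these functions grows linearly at $+\infty$, and one at $-\infty$. By compactness, there are $\varepsilon>0$ and finitely many pairs $(h_j,k_j)$ such that, with the obvious notation,
$$\max_j\psi_j(q)\ge\varepsilon(1+|q|),\qquad q\in\mathbb R.$$

If finitely many finite convex functions have a non-negative maximum everywhere, then some convex combination of them is non-negative [20, Theorem 21.1]. Hence there are probability vectors $\lambda^\pm$ with $\sum_j\lambda_j^\pm\psi_j(q)\ge\varepsilon\pm\varepsilon q$ for all $q$. By Jensen's inequality, $m_\pm=\sum_j\lambda_j^\pm m_j$ satisfies
$$\log\langle m_\pm,e_q\rangle\ge\varepsilon\pm\varepsilon q,\qquad q\in\mathbb R.$$
Cramér's theorem [12, Corollary 2.2.19] gives $\liminf_n n^{-1}\log m_\pm^{*n}(\pm[\varepsilon n,\infty))\ge\varepsilon$. We may therefore fix $n$ with $m_\pm^{*n}(\pm[1,\infty))>1$ for both signs.

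A *$\pm$-move* consists of $n$ generations of truncated $h_j$-steps, where each particle chooses $j$ independently with law $\lambda^\pm$. At the end, we keep only the descendants whose total displacement lies in $\pm[1,\infty)$. There is a constant $C$ such that a move from $y$ takes time at most $Ce^{\beta y}$ and yields at most $C$ particles, with displacements in $\pm[1,C]$. Their number has a law which does not depend on $y$, with mean greater than 1.

*Step 2: explosion.* Starting from $0$, perform $L$ generations of downward moves. With probability bounded below uniformly in $L$, some particle survives. Keep one survivor; it lies in $[-CL,-L]$. From it, perform upward moves, leaving particles alone once they reach $[0,\infty)$. This takes a bounded number of rounds. The final particles lie in $[0,C]$, and their times are at most $T=2C/(1-e^{-\beta})$.

The number of final particles is at least the number of individuals with an infinite line of descent in generation $\lfloor L/C\rfloor$ of a fixed supercritical Galton–Watson tree. On survival, that number tends to infinity with $L$. So there is $\delta>0$ such that, for every $N$, some exploration has at least $N$ final particles in $[0,T]\times[0,C]$ with probability at least $\delta$.

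Let $K=[-1,C+1]$. By (C) and (S), there is $r>0$ such that $\mathbb P_y(Z_s(K)\ge1)\ge1/2$ for $y\in[0,C]$ and $s\le r$. Cover $[0,T]$ by $J$ intervals $[t_i-r,t_i]$. One of them contains the times of at least $N/J$ final particles with probability at least $\delta/J$. For this $i$, Lemma 2.1 gives
$$\mathbb P_0\big(Z_{t_i}(K)\ge N/(2J)\big)\ge\delta/(2J).$$
The same $i$ occurs for infinitely many $N$. Hence $Z_{t_i}(K)=\infty$ with positive probability, which is the desired contradiction. ∎

**Remark 3.2.** Both hypotheses are needed. Branching Brownian motion is a counterexample with $\alpha=0$. Particles which duplicate at rate $e^{\alpha x}$ and never move give a counterexample which is not two-sided.

## 4. The Lamperti representation

Throughout this section, $Z$ is a Malthusian ssBp with exponent $p$.

### 4.1. The tagged particle and small-time estimates

Define $Q_tf=e_{-p}M_t(e_pf)$ and $\nu_t=Q_t(0,\cdot)$. Then $Q$ is a sub-Markov semigroup, and
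$$Q_tf(x)=\int f(x+y)\,\nu_{te^{-\beta x}}(dy).\tag{4.1}$$
In particular $t\mapsto\nu_t$ is measurable. By (C), (M) and Fatou's lemma, $\nu_t\to\delta_0$ weakly as $t\to0$.

We first show that mass cannot return instantaneously from $-\infty$. The argument is of Choquet–Deny type.

**Lemma 4.1.** *For every $f\in C_0(\mathbb R)$, we have $\|Q_tf-f\|_\infty\to0$ as $t\to0$.*

*Proof.* We may take $f\in C_c$ with $0\le f\le1$. By (4.1), the convergence is uniform on every half-line $[-L,\infty)$. Thus $Q_tf\ge f-o(1)$ uniformly on $\mathbb R$, and so
$$Q_{t'}f\ge Q_tf-o(1)\quad\text{uniformly on $\mathbb R$, as }0\le t\le t'\to0.\tag{4.2}$$
It remains to show that $m=\limsup_{x\to-\infty,\,t\to0}Q_tf(x)$ is zero. This is clear if every $\nu_s$ is carried by $\{0\}$. Otherwise, fix $s$ and a compact interval $J\not\ni0$ with $\nu_s(J)>0$, and suppose that $m>0$.

Call $(x_n,t_n)$ *extremal* if $x_n\to-\infty$, $t_n\to0$ and $Q_{t_n}f(x_n)\to m$. For such a sequence, (4.2) with $t'=t_n+se^{\beta x_n}$ gives
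$$\liminf_n\int Q_{t_n}f(x_n+y)\,\nu_s(dy)\ge m.$$
The integrand is bounded, and its upper limit is at most $m$ for each $y$. By Fatou's lemma, this upper limit equals $m$ for $\nu_s$-almost every $y$. So for some $y\in J$, a subsequence of $(x_n+y,t_n)$ is extremal.

By iteration, for any $k$ we find $v_1,\dots,v_k$ and a subsequence along which every $(x_n+v_i,t_n)$ is extremal. Since $0\notin J$, we can choose the $v_i$ so that the functions $f_i=f(v_i+\cdot)$ have disjoint supports. By (4.1), $Q_tf(x+v_i)=Q_{te^{-\beta v_i}}f_i(x)$. Applying (4.2) to $f_i$ gives $\liminf_n Q_{\sqrt{t_n}}f_i(x_n)\ge m$. As $\sum_if_i\le1$, we obtain $km\le1$ for every $k$, a contradiction. ∎

**Corollary 4.2.** *The process $Z$ is continuous in probability, and $(t,x)\mapsto P_t(x,\cdot)$ is weakly continuous.*

*Proof.* For $0\le g\in C_c$, put
$$\epsilon_h(x)=\mathbb E_x|\langle Z_h,g\rangle-g(x)|=M_hg(x)-g(x)+2\mathbb E_x\big(g(x)-\langle Z_h,g\rangle\big)^+.$$
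The last term vanishes off the support of $g$, and tends to $0$ uniformly by (C) and (S). With Lemma 4.1, this gives $\|e_{-p}\epsilon_h\|_\infty\to0$. Now
$$\mathbb E_x|\langle Z_{t+h},g\rangle-\langle Z_t,g\rangle|\le M_t\epsilon_h(x)\le e^{px}\|e_{-p}\epsilon_h\|_\infty.$$
This proves the first claim, and the second follows by (S). ∎

The next proof adapts Hunt's argument for convolution semigroups on Lie groups [14].

**Lemma 4.3.** *Let $f$ be bounded and measurable, with $f(y)=f(0)+cy+O(y^2)$ near $0$. Then $\langle\nu_t,f\rangle=f(0)+O(t)$ as $t\to0$.*

*Proof.* Let $\mathcal D$ be the vector space of those $u\in C_b^2$ for which $\langle\nu_t,u\rangle=u(0)+O(t)$. For $\varphi\in C_c^\infty$, put $k(r)=re^{-r}$ and
$$u_\lambda(x)=\int_0^\infty\lambda e^{-\lambda t}Q_t\varphi(x)\,dt=\int_0^\infty k(\lambda se^{\beta x})\,\langle\nu_s,\varphi(x+\cdot)\rangle\,\frac{ds}s.$$
The first expression gives $\|Q_tu_\lambda-u_\lambda\|_\infty\le2\lambda t\|\varphi\|_\infty$. The second may be differentiated. With $k_i=(r\partial_r)^ik$, we get
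$$u_\lambda^{(j)}=\sum_{i=0}^j\binom ji\beta^i\int_0^\infty k_i(r)\,Q_{r/\lambda}\varphi^{(j-i)}\,\frac{dr}r.$$
The integral $\int_0^\infty k_i(r)\,dr/r$ converges absolutely. It equals $1$ for $i=0$ and $0$ for $i\ge1$. By Lemma 4.1, the functions $u_\lambda\in\mathcal D$ therefore converge to $\varphi$ in $C_b^2$ as $\lambda\to\infty$.

In particular, some $v\in\mathcal D$ has $v'(0)=1$. Now take $\varphi(y)=1-y^2$ on $[-\frac12,\frac12]$, with $\varphi\le\frac34$ elsewhere. For large $\lambda$, the function $u=u_\lambda-u_\lambda'(0)v$ belongs to $\mathcal D$ and satisfies $u(0)>0$ and $u(0)-u(y)\ge c_0(1\wedge y^2)$ for some $c_0>0$. Hence
$$u(0)\big(1-\nu_t(\mathbb R)\big)+c_0\int(1\wedge y^2)\,\nu_t(dy)\le u(0)-\langle\nu_t,u\rangle=O(t).$$
Finally, $f-f(0)-c(v-v(0))=O(1\wedge y^2)$, and the claim follows. ∎

First moments do not exclude critical branching at an infinite rate. For that we use (C) once more.

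**Lemma 4.4.** *Let $\Lambda_h=h^{-1}P_h(0,\cdot)$. Then $\int d_p\,d\Lambda_h$ and $\int z_*\,d\Lambda_h$ stay bounded as $h\to0$.*

*Proof.* Work under $\mathbb P_0$. Let $I=(-1,1)$, $N=Z_h(I)$ and $r=\mathbb P_0(N=0)$. By Lemma 4.3, the variables
$$N-1,\qquad\langle Z_h,y\mathbf 1_I\rangle,\qquad\langle Z_h,y^2\mathbf 1_I\rangle,\qquad\langle Z_h,e_p\mathbf 1_{I^c}\rangle$$
all have mean $O(h)$. Hence $\mathbb E_0(N-1)^+=r+O(h)$ and $\mathbb E_0[N;N\ge2]\le2r+O(h)$. By the Cauchy–Schwarz inequality, $z_*$ has mean $O(\sqrt{h(r+h)})$. It therefore suffices to prove that $r=O(h)$.

Suppose that $r/h\to\infty$ along a sequence $h\to0$. Then $r\to0$ by (C), and eventually $\mathbb P_0(N\ne1)\le3r$. Put $n=\lfloor1/r\rfloor$ and explore with at most $n$ successive $h$-steps. After each step, continue from the child whose displacement is in $I$, provided that this child is unique and that its position is in $I$. Leave all other particles alone.

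Given $N=1$, the displacement has mean $o(r)$ and second moment $o(r)$. By Kolmogorov's inequality, a walk with these increments stays in $I$ for $n$ steps with probability $1-o(1)$. So the exploration ends with a step having $N=0$ with probability at least
$$nr(1-3r)^n(1-o(1))\longrightarrow e^{-3}.$$

On that event, all remaining particles were born with a displacement outside $I$. The total $e_p$-weight of such particles has mean $O(nh)=o(1)$. All times are at most $t=nhe^\beta$, which tends to $0$. Lemma 2.1 and (M) now give $\liminf\mathbb P_0(Z_t(I)=0)\ge e^{-3}$, contradicting (C). ∎

### 4.2. Comparison with the Lamperti transform

**Proposition 4.5.** *For an admissible triplet with exponent $p$, the process $Z^\circ$ is a Malthusian ssBp with exponent $p$. Moreover, $t^{-1}(V_t^\circ g-g)\to\mathcal Gg$ pointwise, for $g\in C_c^2$ with $0\le g\le1$.*

*Proof.* Property (M) follows from (2.3). With probability tending to 1, $Z_t^\circ$ has an atom close to $0$. By (M), the $e_p$-weight of the other atoms then tends to $0$ in probability, which proves (C).

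Let $X$ be the Lamperti transform of any, possibly killed, Lévy process with generator $\mathcal A$. We claim that for $f\in C_c^2$,
$$\mathrm E_0[f(X_t);t<\zeta]=f(0)+t\mathcal Af(0)+o(t).\tag{4.3}$$
Stop $X$ when it dies or leaves a bounded open interval containing $0$ and the support of $f$. Dynkin's formula gives (4.3) for the stopped process, and shows that stopping occurs before $t$ with probability $O(t)$. Lemma 4.1 applies to $X$, viewed as a one-particle ssBp with exponent $0$. By the strong Markov property, the stopped paths contribute only $o(t)$, and (4.3) follows.

By scaling it suffices to work at $x=0$. Choose $R$ such that $g$ is supported in $[-R,R]$. By (2.3) and (4.3), both $M_t^\circ g(0)$ and $M_t^{[R]}g(0)$ have derivative $\mathcal A_Rg(0)+\int_{O_R^c}(\langle\mathbf z,g\rangle-g(0))\,d\Lambda$ at $t=0$. Since $Z^{[R]}\le Z^\circ$,
$$0\le V_t^\circ g(0)-V_t^{[R]}g(0)\le M_t^\circ g(0)-M_t^{[R]}g(0)=o(t).$$

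Now decompose $V_t^{[R]}g(0)$ at the first branching. By (4.3), the event $t<\tau(\sigma)$ contributes
$$g(0)+t\big(\mathcal A_Rg(0)-\lambda_Rg(0)\big)+o(t).$$
Since $\eta$ has bounded jumps, the probability that the particle leaves $(-\varepsilon,\varepsilon)$ and then branches, all before time $t$, is $O(t)\cdot o(1)$. The probability that it branches before time $t$ without having left lies between $\lambda_Rte^{-\beta\varepsilon}+o(t)$ and $\lambda_Rte^{\beta\varepsilon}$. Also $V_s^{[R]}g\to g$ locally uniformly as $s\to0$. Letting $\varepsilon\to0$, we see that branching contributes $t\int_{O_R^c}g[\mathbf z]\,d\Lambda+o(t)$. We conclude by (2.2). ∎

We return to the given process $Z$.

**Lemma 4.6.** *Every sequence $h\to0$ has a subsequence along which the following hold, for some admissible triplet with exponent $p$ and for all $R$ in an unbounded set.*

1. *The restrictions of $\Lambda_h$ to $O_R^c$ converge weakly to that of $\Lambda$, and $\Lambda$-almost no $\mathbf z$ has an atom at $\pm R$.*
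2. *The random walk whose steps are distributed as $z_*$ under $P_h(0,\cdot\mid O_R)$, making $1/h$ steps per unit time, converges to $\eta^R$ in Skorokhod space.*
3. *$h^{-1}(V_hg(0)-g(0))\to\mathcal Gg(0)$ for $g\in C_c^2$ with $0\le g\le1$.*

*Proof.* The sets $\{\langle\mathbf z,e_p\rangle\le N\}$ are compact. By Lemma 4.4, the restrictions of $\Lambda_h$ to each $O_R^c$ are therefore bounded and tight. A diagonal extraction gives a measure $\Lambda$ on $\mathcal N\setminus\{\delta_0\}$ such that $\int F\,d\Lambda_h\to\int F\,d\Lambda$ for all bounded continuous $F$ vanishing near $\delta_0$.

For all but countably many $R$, almost no $\mathbf z$ has an atom at $\pm R$ or $\pm1/R$. We consider only such $R$. Then $\Lambda(\partial O_R)=0$, and (1) follows.

Fix one such value $R_0$. On $O_{R_0}$, the function $z_*$ is continuous and $d_p$ is lower semicontinuous. Off $O_{R_0}$, the function $d_p$ is comparable to the lower semicontinuous function $1+\langle\mathbf z,e_p\rangle$. Fatou's lemma gives $\int d_p\,d\Lambda<\infty$.

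After a further extraction, we define $a\ge0$ and $b$ by requiring that, for $R=R_0$,
$$\int_{O_R}z_*\,d\Lambda_h\to b_R,\qquad\int_{O_R}z_*^2\,d\Lambda_h\to2a+\int_{O_R}z_*^2\,d\Lambda.$$
By (1), these limits also hold for $R\ge R_0$. Together with (1), they are the classical conditions for the convergence of random walks [15, Chapter 15], so (2) holds. By Taylor's formula, they also give
$$\int_{O_R}\big(f(z_*)-f(0)\big)\,d\Lambda_h\to\mathcal A_Rf(0),\qquad f\in C^2.$$
With (2.2), this proves (3).

Finally, (M) gives $\int(\langle\mathbf z,e_p\mathbf 1_{(-R,R)}\rangle-1)\,d\Lambda_h\le0$. Let $h\to0$, using Fatou's lemma on $O_R^c$, and then let $R\to\infty$. We obtain $\kappa(p)\le0$. ∎

**Lemma 4.7.** *For any triplet given by Lemma 4.6, we have $Z_t^\circ\preceq Z_t$ under every $\mathbb P_x$.*

*Proof.* Take $R$ as in Lemma 4.6. It suffices to show that $\mathcal TP\preceq P$, since iteration then gives $Z_t^{[R]}\preceq Z_t$.

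Fix $x$, $t>0$ and $r_0>0$. Explore with $h$-steps. As long as the displacement configuration lies in $O_R$, follow the atom $z_*$ and discard the others. Stop at the first of two moments:

- after a step whose configuration is outside $O_R$, keeping the displacements in $[-R,R]$;
- just before a step which would end after time $t$.

If neither occurs within $r_0/h$ steps, discard the particle.

This exploration can be generated from three independent ingredients: the walk in Lemma 4.6(2), the index of the first step outside $O_R$, and the configuration at that step. By Skorokhod's representation theorem, we may assume that the walk and $h$ times the index converge a.s. to $\eta$ and $\sigma$. If $\lambda_R>0$, we may also assume that the configuration converges a.s. to $\mathbf z$. The elapsed time is a Riemann sum, and converges locally uniformly to the strictly increasing function $\tau$.

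Almost surely, $\eta$ is continuous at $\sigma$ and at $\tau^{-1}(t)$, when these are finite, and there is no branching exactly at time $t$. This follows from the compensation formula, because $\{r:\tau(r)=t\}$ is Lebesgue-null. For all but countably many $r_0$, we also have $\tau(r_0)\ne t$ a.s.

By Corollary 4.2, the completion at time $t$ therefore converges in law to the population defining $(\mathcal TP)_t(x,\cdot)$, multiplied by $\mathbf 1_{\{\sigma\wedge\tau^{-1}(t)<r_0\}}$. Apply Lemma 2.1 and let $r_0\to\infty$. ∎

### 4.3. Main result

Fix $t>0$ and $L>|x|$. Consider the discrete-time branching process started from $x$, with reproduction kernel $P_{t2^{-n}}$, in which particles outside $(-L,L)$ are removed. Let $Z_t^{n,L}$ be its generation $2^n$. Thus $Z_t^{n,L}$ consists of the particles of $Z_t$ whose ancestors were in $(-L,L)$ at all times $kt2^{-n}$.

**Theorem 4.8.** *Let $Z$ be a Malthusian ssBp with exponent $p$; by Theorem 3.1, any two-sided ssBp is of this kind.*

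1. *There is a unique admissible triplet, called the* characteristics *of $Z$, such that*
$$\lim_{t\to0}t^{-1}\big(\mathbb E_x\,g[Z_t]-g(x)\big)=\mathcal Gg(x)$$
*for all $x$ and all $g\in C_c^2$ with $0\le g\le1$. It satisfies $\kappa(p)\le0$.*
2. *Let $Z^\circ$ be the Lamperti transform with this triplet. Then $Z_t^\circ\preceq Z_t$. Moreover, $Z_t^{n,L}$ converges in law to $Z_t^\circ$ as $n\to\infty$ and then $L\to\infty$.*

*Conversely, every admissible triplet is the characteristics of its Lamperti transform.*

*Proof.* The converse is Proposition 4.5.

(1) Let $\mathcal G$ and $\tilde{\mathcal G}$ arise from two subsequences in Lemma 4.6. Lemma 4.7 and Proposition 4.5, applied to the first triplet, give
$$\liminf_{h\to0}h^{-1}\big(V_hg(0)-g(0)\big)\ge\mathcal Gg(0).$$
Hence $\tilde{\mathcal G}g(0)\ge\mathcal Gg(0)$, and equality holds by symmetry. So the limit exists at $x=0$, and by (S) at every $x$.

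For uniqueness, note that the functions $F_g=1-g[\cdot]$ span an algebra containing the constants. For $F$ in this algebra, put $\varphi(x)=F(\delta_x)$. By linearity,
$$\lim_{t\to0}\frac{\mathbb E_0F(Z_t)-F(\delta_0)}t=a\varphi''(0)+b\varphi'(0)+\int\big(F(\mathbf z)-F(\delta_0)-z_*\varphi'(0)\big)\,d\Lambda.$$
For $F=(F_g-F_g(\delta_0))^4F_{\tilde g}$, the right-hand side is $\int F\,d\Lambda$. Varying $\tilde g$ determines the finite measure $(F_g-F_g(\delta_0))^4\Lambda$. Varying $g$ determines $\Lambda$, and then $a$ and $b$.

(2) The domination is Lemma 4.7. Couple $Z_h^\circ\le Z_h$ under $\mathbb P_0$, and let $E$ be the event that they differ on $[-2L,2L]$. Take $g\in C_c^2$ with $0\le g\le\frac12$ and $g=\frac12$ on this interval. Put $N=Z_h^\circ(\operatorname{supp}g)$.

On $E$ we have $g[Z_h]-g[Z_h^\circ]\ge2^{-N-1}$. The two processes have the same generator, and Lemma 4.4 applies to $Z^\circ$. Hence, for every $k$,
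$$\mathbb P_0(E)\le2^{k+1}\big(V_hg(0)-V_h^\circ g(0)\big)+\mathbb P_0(N>k)\le o(h)+Ch/k.$$
So $\mathbb P_0(E)=o(h)$. By (S), the restrictions of $Z_h$ and $Z_h^\circ$ to $(-L,L)$ are at total variation distance $o(h)$, uniformly over starting points in $(-L,L)$.

Take $h=t2^{-n}$. By (M), the $2^n$ generations leading to $Z_t^{n,L}$ contain $O(2^n)$ particles in mean. They can therefore be coupled with the corresponding generations for $Z^\circ$ so as to coincide, genealogy included, with probability $1-o(1)$.

For $Z^\circ$, the final generation decreases with $n$ to the particles whose ancestors lie in $(-L,L)$ at all dyadic fractions of $t$. The ancestral trajectory of a particle of $Z^\circ_t$ is càdlàg on $[0,t]$, hence bounded. So these particles exhaust $Z_t^\circ$ as $L\to\infty$. ∎

Say that an ssBp has *no regeneration* if $Z_t^{n,L}\to Z_t$ in law, as $n\to\infty$ and then $L\to\infty$, for all $t$ and $x$. This means that no particle descends from ancestors of size $0$ or $\infty$.

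**Corollary 4.9.** *The two-sided ssBps with no regeneration are exactly the two-sided Lamperti transforms of branching Lévy processes whose cumulant $\kappa$ takes a non-positive value on $\mathbb R$.*

## 5. Regeneration from dust

**Theorem 5.1.** *Let $(a,b,\Lambda)$ be admissible. There is a Malthusian ssBp with these characteristics, other than $Z^\circ$, if and only if* (M$_*$) *holds.*

### 5.1. Construction under (M$_*$)

Let $p>0$ and $\rho$ be as in (M$_*$), and put $c=-\kappa(p)$. Since $\langle\mathbf z',e_{p\rho}\rangle\le\langle\mathbf z',e_p\rangle^\rho$, we have $\kappa(p\rho)<\infty$. By convexity, we may decrease $\rho$ so that $\rho\le2$ and $\kappa(p\rho)<0$. Fix $q$ with $p<q<\min(p\rho,p+\beta)$, and put $\theta=(q-p)/\beta\in(0,1)$.

The $e_p$-weight lost by $Z^\circ$ is recorded by the *dust measure*
$$D(dt)=c\,\langle Z_t^\circ,e_{p-\beta}\rangle\,dt,$$
a version of the weighted length measure of [6]. Its total mass is $|D|=c\int_0^\infty\langle Y_r,e_p\rangle\,dr$. By (2.3),
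$$\mathbb E_xD(dt)=e^{px}\,\mathrm P_x(\zeta\in dt).\tag{5.1}$$
We shall turn this dust back into particles, using a power-law jumping-in measure as in [21, 19].

**Lemma 5.2.** *We have $\mathbb E_x|D|^\rho=Ce^{p\rho x}$ with $C<\infty$, and $\mathrm E_0\zeta^\theta<\infty$.*

*Proof.* For $w>0$ and $\Delta\ge-w$,
$$(w+\Delta)^\rho-w^\rho-\rho w^{\rho-1}\Delta\le C\min(|\Delta|^\rho,w^{\rho-2}\Delta^2).$$
Let $w_r=\langle Y_r^{[R]},e_p\rangle$. An event $\mathbf z$ at a particle $y$ changes $w$ by at most $Ce^{py}(|z_*|+\mathbf 1_{O^c}+\langle\mathbf z',e_p\rangle)$, and $w\ge e^{py}$ just before it. By Itô's formula and (M$_*$), the drift of $w_r^\rho$ is at most
$$-\rho c\,w_r^\rho+C\langle Y_r^{[R]},e_{p\rho}\rangle,$$
with $C$ independent of $R$. The last term has mean at most $Ce^{r\kappa(p\rho)}$ under $\mathbb P_0$.

Take $0<\delta<\min(c,-\kappa(p\rho))$. Localisation and Fatou's lemma give $\mathbb E_0w_r^\rho\le C'e^{-\delta r}$. The first claim follows by letting $R\to\infty$ and using Minkowski's inequality and scaling.

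For the second claim, note that
$$\zeta^\theta\le\sum_{n\ge0}\sup_{n\le r\le n+1}e^{(q-p)\xi_r},$$
where terms after the killing time vanish. The process $e^{(p\rho-p)\xi}$ is a supermartingale and $q<p\rho$, so $\sup_re^{(q-p)\xi_r}$ is integrable. By the Markov property, the $n$th term has mean $O(e^{n\kappa(q)})$, and $\kappa(q)<0$. ∎

*Proof of sufficiency in Theorem 5.1.*

*Step 1: approximating processes.* For $\ell\in(-\infty,\infty]$, let $\pi_\ell(dy)=e^{-qy}\mathbf 1_{\{y>-\ell\}}dy$. For finite $\ell$, let $c_\ell=\langle\pi_\ell,e_p\rangle$ and define $Z^{(\ell)}$ as follows. Run $Z^\circ$. At the points $(s,y)$ of a Poisson measure with intensity $D(ds)\pi_\ell(dy)/c_\ell$, start independent copies of $Z^\circ$. Repeat this for each copy, indefinitely, and add all the populations.

Thus each particle at $x$ has extra children at rate $ce^{(p-\beta)x}\pi_\ell(dy)/c_\ell$. The process $Z^{(\ell)}$ satisfies (B). A change of variables in this rate shows that
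$$Z_t^{(\ell)}\text{ under }\mathbb P_x\text{ has the law of }x+Z^{(\ell+x)}_{te^{-\beta x}}\text{ under }\mathbb P_0.\tag{5.2}$$

Let $\Pi_\ell(dt)=\int e^{py}\,\mathrm P_y(\zeta\in dt)\,\pi_\ell(dy)$. These measures increase to $\Pi_\infty$, and
$$\Pi_\infty((t,\infty))=\frac{\mathrm E_0\zeta^\theta}{\beta\theta}\,t^{-\theta}.$$
Let $\Phi_\ell$ and $U_\ell$ be the Laplace exponent and the potential measure of the driftless subordinator with Lévy measure $\Pi_\ell$. For finite $\ell$ we have $U_\ell=\sum_{n\ge0}\Pi_\ell^{*n}/c_\ell^{n+1}$, while $U_\infty$ is a multiple of $t^{\theta-1}dt$.

The Laplace transforms $1/\Phi_\ell$ converge to $1/\Phi_\infty$. So the distribution functions of the $U_\ell$ converge locally uniformly, and
$$U_\ell*F\to U_\infty*F\quad\text{locally uniformly, for every continuous $F$ on }[0,\infty).\tag{5.3}$$

*Step 2: no weight is lost in the limit.* By (2.3) and (5.1), the tagged semigroup $Q^{(\ell)}$ is that of $X$, restarted after each death with law $e_p\pi_\ell/c_\ell$. It is conservative, and
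$$Q_t^{(\ell)}f(x)=Q_t^\circ f(x)+\mathrm E_x\big[(U_\ell*n_\ell f)(t-\zeta);\,\zeta\le t\big],\tag{5.4}$$
where $n_\ell f(s)=\langle\pi_\ell,e_pQ_s^\circ f\rangle$.

Put $\varpi=\min(e_p,e_{p\rho})$, which is $\pi_\infty$-integrable. Since $Z^\circ$ is Malthusian with both exponents $p$ and $p\rho$, each $g\in C_c$ satisfies
$$\sup_sM_s^\circ|g|\le C\varpi.\tag{5.5}$$
So for $f\in C_c$, the functions $n_\ell f$ converge uniformly to the continuous function $n_\infty f$. By (5.3), $Q_t^{(\ell)}(x,\cdot)$ converges vaguely to the measure defined by (5.4) with $\ell=\infty$.

This limit has mass 1. Indeed, $\zeta$ has no atoms by (5.1), and $n_\infty1(s)=\Pi_\infty((s,\infty))$, so that $U_\infty*n_\infty1=1$ on $(0,\infty)$. Hence the measures $Q_t^{(\ell)}(x,\cdot)$ are tight as $\ell\to\infty$.

*Step 3: convergence of the laws.* Fix $g\in C_c$ with $0\le g\le1$, and $\gamma$ with $g\le\gamma e_p$. The function $A_\ell(t)=\langle\pi_\ell,V_t^{(\ell)}g\rangle/c_\ell$ takes values in $[0,\gamma]$. The exponential formula for Poisson measures gives $V_t^{(\ell)}g(x)=\Psi_t(x;A_\ell)$, where
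$$\Psi_t(x;A)=1-\mathbb E_x\big[(1-g[Z_t^\circ])\,e^{-(A*D)(t)}\big].\tag{5.6}$$

Put $H_t(x;A)=\Psi_t(x;A)-\mathbb E_x(A*D)(t)$. For measurable $A,\tilde A$ with values in $[0,\gamma]$, we claim that
$$|H_t(\cdot\,;A)|\le C\varpi,\qquad|H_t(\cdot\,;A)-H_t(\cdot\,;\tilde A)|\le C\varpi\sup_{[0,t]}|A-\tilde A|.\tag{5.7}$$
To see this, write $G=g[Z_t^\circ]$. For $y\ge0$, the function $y\mapsto1-(1-G)e^{-y}-y$ is bounded in modulus by $G+\min(y,y^\rho)$. Its derivative is bounded in modulus by $\min(1,G+y^{\rho-1})$. Both estimates now follow from (5.1), (5.5), Lemma 5.2 and Hölder's inequality in the form
$$\mathbb E_x[|D|G]\le(\mathbb E_x|D|^\rho)^{1/\rho}(\mathbb E_xG)^{1-1/\rho}\le Ce^{p\rho x}.$$

Let $F_\ell A(t)=\langle\pi_\ell,H_t(\cdot\,;A)\rangle$. Integrating (5.6) against $\pi_\ell$ and using (5.1), we obtain the renewal equation $c_\ell A_\ell=\Pi_\ell*A_\ell+F_\ell A_\ell$. Therefore
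$$A_\ell=U_\ell*F_\ell A_\ell.$$

Extend $F_\ell$ to all bounded measurable $A$ by first truncating $A$ to $[0,\gamma]$. On a bounded time interval, use the norm $\|A\|=\sup_te^{-\lambda t}|A(t)|$. By (5.7), the map $A\mapsto U_\ell*F_\ell A$ has Lipschitz constant at most $C/\Phi_\ell(\lambda)$. For a suitable $\lambda$, this is at most $\frac12$ for all large $\ell\le\infty$.

Let $A$ be the fixed point for $\ell=\infty$. Since $F_\infty A$ is bounded, $A$ is continuous and $A(t)=O(t^\theta)$. Then $F_\infty A$ is continuous, by Corollary 4.2 for $Z^\circ$ and dominated convergence. By (5.3) and (5.7),
$$\|A_\ell-A\|\le2\,\|U_\ell*F_\ell A-U_\infty*F_\infty A\|\longrightarrow0.$$
It follows from (5.6) and (5.1) that
$$\big\|e_{-p}\big(V_t^{(\ell)}g-\Psi_t(\cdot\,;A)\big)\big\|_\infty\longrightarrow0.\tag{5.8}$$

The laws of $Z_t^{(\ell)}$ are tight, because $\mathbb E_x\langle Z_t^{(\ell)},e_p\rangle=e^{px}$. So they converge to a law $P_t(x,\cdot)$, for which $V_tg=\Psi_t(\cdot\,;A)$. This function is continuous in $x$, as one sees by scaling (5.6) to the starting point $0$ and using Corollary 4.2. In particular $P_t$ is a kernel.

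*Step 4: properties of the limit.* Property (S) follows from (5.2), and (M) from Fatou's lemma.

For (B), put $v=V_sg$, so that $v$ is continuous and $v\le1\wedge\gamma e_p$. By (2.1) and (5.8), $V_t^{(\ell)}V_s^{(\ell)}g-V_t^{(\ell)}v\to0$. For a cutoff $\varphi\in C_c$ with $0\le\varphi\le1$, we have $V_t^{(\ell)}(\varphi v)\to V_t(\varphi v)$ and
$$|V_t^{(\ell)}v-V_t^{(\ell)}(\varphi v)|\le\gamma e_p\,Q_t^{(\ell)}(1-\varphi).$$
The tightness in Step 2 therefore gives $V_t^{(\ell)}v\to V_tv$. Hence $V_{t+s}g=V_tV_sg$, which is (B).

By (5.6), (5.1) and Lemma 4.3 for $Z^\circ$,
$$0\le V_tg(0)-V_t^\circ g(0)\le\mathrm P_0(\zeta\le t)\sup_{[0,t]}A=O(t^{1+\theta}).$$
So (C) holds, and the characteristics are $(a,b,\Lambda)$.

Finally, take $g\ne0$ with $g<1$. Then $F_\infty A(0)=\langle\pi_\infty,g\rangle>0$, so $A>0$ on some interval $(0,t_1)$. By (5.6), $V_tg(0)>V_t^\circ g(0)$ on this interval, and the process differs from $Z^\circ$. ∎

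### 5.2. Necessity of (M$_*$)

The idea is that a tagged particle which returns from $-\infty$ must do so many times at small scales. Each return gives an opportunity for a very large birth event, so such events must have polynomially small rates.

*Proof of necessity in Theorem 5.1.* Let $Z\ne Z^\circ$ be Malthusian with exponent $p$, and put $W_t=\langle Z_t,e_p\rangle$. This is a supermartingale.

*Step 1: $p\ge0$ and $Q$ is conservative.* Given $t$, let $(S_k)_{k\le2^n}$ be the chain with kernel $Q_{t2^{-n}}$, started from $0$. Since $Z_t^{n,L}\preceq Z_t$, uniform integrability and Theorem 4.8(2) give
$$\limsup_n\mathrm E\big[f(S_{2^n});\max_k|S_k|<L\big]\le Q_t^\circ f(0)\tag{5.9}$$
for every $L$ and every continuous $f$ with $0\le f\le1$.

As $Z_t^\circ\preceq Z_t$ and the processes differ, there are $t$ and such an $f$, with compact support, for which $2\delta=Q_tf(0)-Q_t^\circ f(0)>0$. By (4.1), $\sup_{y\ge L,\,s\le t}Q_sf(y)\to0$ as $L\to\infty$. So for all large $L$, and then all large $n$,
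$$\mathrm E\big[f(S_{2^n});\min_kS_k\le-L\big]\ge\delta.\tag{5.10}$$

Suppose that $p<0$. The left-hand side of (5.10) is then at most $\mathbb E_0[W_t;\max_kW_{kt2^{-n}}\ge e^{|p|L}]$. The event here has probability at most $e^{-|p|L}$, and $W_t$ is integrable. This contradicts (5.10) for large $L$. Hence $p\ge0$.

By (5.10), there are $y_L\le-L$ and $s_L\le t$ with $Q_{s_L}f(y_L)\ge\delta$. Lemma 4.1 keeps $s_L$ away from $0$, so $s_Le^{-\beta y_L}\to\infty$. By (4.1), the non-increasing function $\nu_s(\mathbb R)$ therefore has a limit $m>0$ as $s\to\infty$, and $Q_s1\to m$ pointwise. Letting $s\to\infty$ in $Q_{r+s}1=Q_rQ_s1$ gives $Q_r1=1$.

So $Q$ is conservative and $W$ is a martingale. Since $Q^\circ\le Q$ and $Q^\circ\ne Q$, the semigroup $Q^\circ$ is not conservative. Thus $\xi$ is killed or drifts to $-\infty$, and $\zeta<\infty$ a.s.

*Step 2: the spine.* Fix a rational $T$ with $\mathrm P_0(\zeta\le T/2)>7/8$. We consider rational times in $[0,T]$.

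Almost surely, $W^*=\sup_{s<T}W_s$ is finite, and the positions of all particles at these times are bounded above. For the second claim, note that a particle at $y\ge L$, with $L$ large, has a descendant in $[L-1,\infty)$ after any given time $s\le T$ with probability at least $\frac12$. So the probability that $[L,\infty)$ is visited is at most $2\mathbb P_0(Z_T([L-1,\infty))>0)$. This tends to $0$, because $p\ge0$ and $W_T<\infty$.

We use the usual spinal change of measure [18]. Define $\hat{\mathbb P}_y=e^{-py}W_r\cdot\mathbb P_y$ on events determined by time $r$. Under $\hat{\mathbb P}_0$, tag a particle $z$ of $Z_T$ with probability $e^{pz}/W_T$, and let $\hat X_s$ be the position of its ancestor at time $s$. The populations, these positions and the descendants of these ancestors are defined at all rational times by Kolmogorov's extension theorem.

Since $Q$ is conservative, $\hat X$ is Markov with semigroup $Q$. Given the past at time $s$, the descendants of the tagged ancestor evolve according to $\hat{\mathbb P}_{\hat X_s}$. Also $\hat X$ is a.s. bounded above. Hence (5.9), with $f=1$ and $t=T/2$, yields
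$$\hat{\mathbb P}_0\big(\inf_{s\le T/2}\hat X_s=-\infty\big)>7/8.\tag{5.11}$$

*Step 3: two small copies of the time interval.* Take a small rational $\varepsilon\in(0,T/4)$, and choose $L$ with $Te^{-\beta L}=\varepsilon$. Let $\sigma_1$ be the first point of a finite rational grid of $[0,T/2]$ at which $\hat X\le-L$. By (5.11), the grid can be chosen so that $\sigma_1<\infty$ with probability greater than $7/8$. Put $\sigma_2=\sigma_1+\varepsilon$.

Let $y_0=-\beta^{-1}\log4$, and choose $y_1$ with $\hat{\mathbb P}_0(\sup_s\hat X_s>y_1)<1/32$. By Lemma 4.1, $\sup_{y\le-L}Q_\varepsilon(y,[y_0,y_1])<1/32$ once $\varepsilon$ is small enough. Fix such an $\varepsilon$. For a large enough constant $B$, the events
$$E_1=\{\sigma_1<\infty,\ \hat X_{\sigma_1}\ge-B\},\qquad E_2=E_1\cap\{-B\le\hat X_{\sigma_2}\le y_0\}$$
then have probability at least $3/4$. On $E_i$, the interval
$$J_i=\big[\sigma_i,\ \sigma_i+Te^{\beta\hat X_{\sigma_i}}\big)$$
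is contained in $[0,T)$. Moreover, $J_1$ ends no later than $\sigma_2$.

*Step 4: a moment of order greater than one.* Let $\phi=e_p$ if $p>0$, and $\phi=1+e_1$ if $p=0$. Set
$$u(x)=\hat{\mathbb P}_0\Big(\sup_{s<T}\langle x+Z_s,\phi\rangle>K\Big),\qquad x\le0.$$
By Step 2, we may fix $K\ge1$ so that $u(0)\le1/4$. The function $u$ is non-decreasing. By Corollary 4.2 and lower semicontinuity, it is unchanged if the rationals are replaced by another countable dense set. We may therefore apply (S) to it.

Let $\Gamma_i$ be the event that $E_i$ occurs and that the descendants of the tagged ancestor at time $\sigma_i$, shifted by $x$, have total $\phi$-weight greater than $K$ at some time in $J_i$. On $E_i$, its conditional probability given the past at $\sigma_i$ is $u(x+\hat X_{\sigma_i})\ge u(x-B)$.

Each $\Gamma_i$ implies the event defining $u(x)$, and $\Gamma_1$ is determined by time $\sigma_2$. Hence
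$$\begin{aligned}u(x)&\ge\hat{\mathbb P}_0(\Gamma_1)+\hat{\mathbb P}_0(\Gamma_2\setminus\Gamma_1)\\&\ge u(x-B)\big(\hat{\mathbb P}_0(E_1)+\hat{\mathbb P}_0(E_2)-u(x)\big)\ \ge\ \tfrac54\,u(x-B).\end{aligned}$$
So $u(x)\le Ce^{\gamma x}$ for some $\gamma>0$. We deduce that, for some $q>p$ and $\rho>1$,
$$\mathbb E_0\sup_{s<T}\langle Z_s,e_p+e_q\rangle^\rho<\infty.\tag{5.12}$$

If $p>0$, Doob's inequality gives
$$w\,\mathbb P_0(W^*>w)\le\hat{\mathbb P}_0(W^*>w)=O(w^{-\gamma/p}).$$
Thus $W^*\in L^{\rho^2}$ for some $\rho>1$. As $\langle Z_s,e_{p\rho}\rangle\le W_s^\rho$, (5.12) holds with $q=p\rho$.

If $p=0$, then $W_s\ge1$ whenever $Z_s\ne0$. By optional stopping, the event defining $u(x)$ has $\mathbb P_0$-probability at most $u(x)$. So there are a.s. never more than $K$ particles, and $\sup_{s<T}\langle Z_s,e_1\rangle$ has a finite moment of order $\gamma/2$. Then (5.12) holds with $q=\gamma/4$ and $\rho=2$.

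*Step 5: conclusion.* The domination $Z^\circ\preceq Z$ extends to finite sets of times by (B), so (5.12) holds for $Z^\circ$.

Let $\Xi=\{\mathbf z:\langle\mathbf z',e_p+e_q\rangle>1\}$. On $\Xi$ we have $d_p\ge\frac12$, so $\Lambda(\Xi)<\infty$. Off $\Xi$, the atoms of $\mathbf z'$ are negative, and $\langle\mathbf z',e_p+e_q\rangle\le1\wedge2d_p$.

Suppose that $\Lambda(\Xi)>0$. Follow the initial particle of $Z^\circ$ through the atoms $z_*$, until its first event in $\Xi\cup O^c$. With positive probability, this event is in $\Xi$ and occurs before time $T$ at a position greater than $-1$. Given this, its configuration $\mathbf z$ has law $\Lambda(\cdot\mid\Xi)$. By right-continuity of the trajectories, the supremum of $\langle Z^\circ_s,e_p+e_q\rangle$ over $s<T$ is then at least $e^{-q}\langle\mathbf z,e_p+e_q\rangle$. In all cases, we conclude that
$$\int\Big(\langle\mathbf z',e_p+e_q\rangle+\langle\mathbf z',e_p+e_q\rangle^\rho\Big)\Lambda(d\mathbf z)<\infty.$$

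In particular, $\kappa$ is finite on $[p,q]$. Since $\xi$ is killed or drifts to $-\infty$, either $\kappa(p)<0$, or $\kappa(p)=0$ and $\kappa'(p+)<0$. So $\kappa(p')<0$ for some $p'\in(p,q)$. As $p'>0$ and $e_{p'}\le e_p+e_q$, hypothesis (M$_*$) holds with exponent $p'$. ∎

## 6. The binary growth-fragmentation model

In the model of [9], a particle splits into fractions $y$ and $1-y$ according to a measure $K$ on $[\frac12,1)$ with $\int(1-y)^2K(dy)<\infty$. Then $\Lambda$ is the image of $K$ under $y\mapsto\delta_{\log y}+\delta_{\log(1-y)}$. After adjusting $b$, our function $\kappa$ agrees on $[0,\infty)$ with that of [9].

**Corollary 6.1.** *In this model, suppose that $\kappa(q_0)\le0$ for some $q_0>0$.*

1. *If $\alpha>0$, the Lamperti transform is the only Malthusian ssBp with these characteristics.*
2. *If $\alpha<0$, it is the only one if and only if $\inf_{q>0}\kappa(q)=0$.*

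*Proof.* We have $\kappa(0)\ge0\ge\kappa(q_0)$. By convexity, $\kappa\ge0$ on $(-\infty,0)$, so (M$_*$) fails when $\alpha>0$. For $p>0$ we have $\langle\mathbf z',e_p\rangle\le2$, so the moment condition in (M$_*$) follows from $\kappa(p)<\infty$. Now apply Theorem 5.1. ∎

For $\alpha<0$, the hypothesis under which [9] finds spontaneous generation in the equation is thus exactly the condition for regeneration in the particle system. For $\alpha>0$, the two questions have different answers. The equation may receive mass from infinity [9], but no Malthusian ssBp with these characteristics does so.

Two questions are left open here. We have not classified the ssBps which are neither two-sided nor Malthusian. Also, Theorem 5.1 decides when regenerating processes exist, but does not list them all. Those of Section 5.1 leave size $0$ by jumps, whereas the spontaneous solutions of [9] leave it continuously.
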